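\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dens}{\overline{D}^{\#}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\covol}{covol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Delsarte's Extremal Problem and Almost Spectral Convex Bodies of Exponentially Small Packing Density}
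\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a $0$-symmetric convex body in $\R^d$. Delsarte's extremal problem for positive definite functions gives an upper bound $\Delta_{\DD}(K)$ for the density $\Delta(K)$ of the best packing by translates of $K$. It is known that $\Delta_{\DD}(K)=1$ only if $K$ tiles the space, and that every spectral convex body tiles.

We show that these implications break down at an exponentially small distance from equality. In every large dimension there is a convex polytope $K$ which fills all but a proportion $e^{-cd}$ of a spectral set and has $\Delta_{\DD}(K)\ge 1-e^{-cd}$, while $\Delta(K)\le e^{-cd}$. We also construct polytopes with $\Delta_{\DD}(K)\ge 2^{-o(d)}$ and $\Delta(K)\le 2^{-d/2+o(d)}$. Thus Delsarte's bound can overestimate the packing density of a convex body by the factor $2^{d/2-o(d)}$. This factor is never larger than $2^d$.
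\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K\subset\R^d$ be a $0$-symmetric convex body, that is, a compact convex set with nonempty interior such that $K=-K$. We use $|A|$, $\#A$, $\intt A$ and $\conv A$ for the volume, the cardinality, the interior and the convex hull of a set $A$. The closed Euclidean ball with center $x$ and radius $r$ is $B(x,r)$, and $e(t):=e^{2\pi it}$. The notation $f\gg0$ means that $f$ is positive definite, and $f_+:=\max\{f,0\}$.

The Delsarte constant of an open $0$-symmetric neighborhood $\Omega$ of the origin is
$$
\DD(\Omega):=\sup\Big\{\int_{\R^d}f\ :\ f\in C_c(\R^d)\text{ real},\ f\gg0,\ f(0)=1,\ \supp f_+\subset\Omega\Big\}.
$$
For convex $\Omega$, the value is the same if one admits all integrable continuous $f$ and only asks for $f\le0$ outside $\Omega$, see \cite[Sections 2 and 3]{BR}.

The translates of $K$ by a set $\Lambda$ have disjoint interiors exactly when
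\begin{equation}\label{eq:packing}
(\Lambda-\Lambda)\cap\intt 2K=\{0\}.
\end{equation}
Write $\dens(\Lambda):=\limsup_{T\to\infty}\sup_x \#(\Lambda\cap B(x,T))/|B(x,T)|$ for the asymptotic uniform upper density of $\Lambda$. The two quantities to be compared are the \emph{translative packing density} and the \emph{Delsarte bound} of $K$,
$$
\Delta(K):=\sup\big\{|K|\,\dens(\Lambda):\Lambda\text{ satisfies \eqref{eq:packing}}\big\},
\qquad
\Delta_{\DD}(K):=\frac{|K|}{\DD(\intt 2K)}.
$$
They satisfy
\begin{equation}\label{eq:chain}
2^{-d}\le\Delta(K)\le\Delta_{\DD}(K)\le1 .
\end{equation}
The first inequality comes from a saturated packing, and the last one from the autocorrelations of the indicator functions of $\lambda K$, $\lambda<1$. The middle one is Delsarte's method \cite{Del} in the form given to it by Gorbachev \cite{Gor} and by Cohn and Elkies \cite[Appendix B]{CE}. Berdysheva and R\'ev\'esz \cite[Theorem 1.1]{BR} proved the underlying estimate $\DD(\Omega)\le1/\dens(\Lambda)$ on all locally compact Abelian groups.

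The central question about this method is how close it comes to the truth. It is exact for tiles \cite{CE,BR}, for the balls of dimensions $8$ and $24$ \cite{Via,CKMRV}, and, according to the recent preprint \cite{OAI}, for the disc. It has also been applied to non-spherical bodies, see \cite{DGOV}. Moreover, Kolountzakis, Lev and Matolcsi \cite{KLM} showed that it detects every convex body which is not a translational tile:
\begin{equation}\label{eq:KLM}
\Delta_{\DD}(K)=1\quad\Longrightarrow\quad\Delta(K)=1 .
\end{equation}
This is closely related to Fuglede's conjecture. A bounded set $\Sigma$ of positive measure is called \emph{spectral} if $L^2(\Sigma)$ has an orthogonal basis of exponentials, and Lev and Matolcsi \cite{LM} proved that every spectral convex body tiles. The question of a quantitative form of their theorem, which would relate the excess density needed for exponential sampling to the space wasted by the best packing, is raised in \cite{Red}.

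Less is known in the negative direction. For the ball $B$, the bound fails to be exact in some small dimensions, see e.g.\ \cite{Li}. In high dimensions $\Delta_{\DD}(B)^{1/d}\to\sqrt{e/2\pi}=2^{-0.6044\ldots}$, by a theorem of OpenAI quoted in \cite{Zub}. Zubrilina \cite{Zub} has proved that $\limsup\Delta(B)^{1/d}$ is strictly smaller, with a reported improvement of about $1.4\cdot10^{-11}$. For graphs, large gaps between the independence number and the analogous bound of Lov\'asz are classical \cite{FR,Fei}. However, the sets obtained by thickening discrete examples are not convex, and \eqref{eq:KLM} shows that convexity is a real restriction. One may therefore hope that a convex body whose Delsarte bound is close to $1$ always packs reasonably well.

Our main result is that this is false.

\begin{theorem}\label{thm:A}
There is an absolute constant $c>0$ such that for every sufficiently large $d$ there is a $0$-symmetric convex polytope $K\subset\R^d$ with
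$$
\Delta_{\DD}(K)\ge1-e^{-cd}\qquad\text{and}\qquad\Delta(K)\le e^{-cd}.
$$
Moreover, $K$ is contained in a spectral set $\Sigma$, a finite union of polytopes, such that $|K|\ge(1-e^{-cd})|\Sigma|$.
\end{theorem}

In particular, $L^2(K)$ has a tight frame of exponentials, obtained by restriction from $\Sigma$, whose density exceeds the critical value $|K|$ only by a factor $1+O(e^{-cd})$. So neither \eqref{eq:KLM} nor the theorem of Lev and Matolcsi can be turned into a lower bound for the packing density which is uniform in the dimension.

If the Delsarte bound is allowed to decay subexponentially, we obtain a large explicit exponent.

\begin{theorem}\label{thm:B}
There are $0$-symmetric convex polytopes $K_d\subset\R^d$ such that, as $d\to\infty$,
$$
\Delta_{\DD}(K_d)\ge2^{-o(d)}\qquad\text{and}\qquad\Delta(K_d)\le2^{-d/2+o(d)}.
$$
\end{theorem}

Together with \eqref{eq:chain}, this determines the exponent of the worst-case loss of the method up to a factor of two.

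\begin{corollary}\label{cor:gap}
With the supremum taken over all $0$-symmetric convex bodies in $\R^d$,
$$
2^{d/2-o(d)}\le\sup_K\frac{\Delta_{\DD}(K)}{\Delta(K)}\le2^d .
$$
\end{corollary}

Both constructions start from the Voronoi cell of a random lattice. We delete, or push outwards, facets which correspond to zeros of a certain nonnegative positive definite function on the lattice. This function keeps the Delsarte constant small. The main difficulty is to control \emph{all} packings of the new body, since their centers need not lie near any lattice. We show that a dense packing forces a large sumset, modulo $2$, among the facets which were left in place, and we exclude such sumsets by the Frankl--R\"odl theorem.

The plan is the following. Section~\ref{sec:lattices} contains an upper estimate for the Delsarte constant and a criterion for spectrality. In Section~\ref{sec:FR} we construct the positive definite function, and in Section~\ref{sec:generic} we choose the lattice. Section~\ref{sec:clusters} contains the key statement on clusters of points in a packing, from which Theorem~\ref{thm:B} is deduced in Section~\ref{sec:B}. Section~\ref{sec:raise} treats a Voronoi cell with raised facets, and Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}.

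\section{Lattices, spectral sets and the extremal problem}\label{sec:lattices}

The three lemmas of this section are variants of known arguments, and we include their short proofs. The first one is a periodic case of weak duality, cf.\ \cite{KLM}. The second is the usual analysis of a multiple lattice tile by its fibers, cf.\ \cite{Kol}.

Let $\Gamma\subset\R^d$ be a lattice of full rank, let $\gamma_1,\dots,\gamma_N\in\R^d$, and put
$$
\Phi(g):=\frac1N\sum_{l=1}^N e(\ip{\gamma_l}{g}),\qquad g\in\Gamma .
$$

\begin{lemma}\label{lem:dual}
If $\Phi(g)=0$ for all nonzero $g\in\Gamma\cap\Omega$, then $\DD(\Omega)\le N\covol\Gamma$.
\end{lemma}

\begin{proof}
Let $f$ be admissible for $\DD(\Omega)$. Its restriction to $\Gamma$ is positive definite and finitely supported, so
$$
F(\gamma):=\sum_{g\in\Gamma}f(g)e(\ip{\gamma}{g})\ge0\qquad(\gamma\in\R^d).
$$
The $\Gamma$-periodization of $f$ is continuous and has nonnegative Fourier coefficients. Hence its value $F(0)$ at the origin is at least its mean $\int f/\covol\Gamma$. Since $f\le0$ outside $\Omega$,
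$$
1\ge\sum_{g\in\Gamma}f(g)|\Phi(g)|^2=\frac1{N^2}\sum_{l,l'}F(\gamma_l-\gamma_{l'})\ge\frac{F(0)}N\ge\frac{\int f}{N\covol\Gamma}.
$$
The assertion follows by taking the supremum over $f$.
\end{proof}

\begin{lemma}\label{lem:spectral}
Let $\Sigma\subset\R^d$ be bounded and measurable, and let $T$ be a fundamental domain of $\Gamma$. Suppose that for almost every $u\in T$ the fiber $F_u:=\{g\in\Gamma:u+g\in\Sigma\}$ has exactly $N$ elements, and that $\Phi(g-g')=0$ for distinct $g,g'\in F_u$. Then $\Sigma$ is spectral, and every $0$-symmetric convex body $K\subset\Sigma$ satisfies
$$
\DD(\intt2K)\le N\covol\Gamma=|\Sigma| .
$$
\end{lemma}

\begin{proof}
For almost every $u$, the square matrix $N^{-1/2}\big(e(\ip{\gamma_l}{u+g})\big)_{g\in F_u,\,l\le N}$ has orthonormal rows, so it is unitary. Therefore
$$
\psi\longmapsto\Big(N^{-1/2}\sum_{g\in F_u}\psi(u+g)\,e(-\ip{\gamma_l}{u+g})\Big)_{l\le N}
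$$
is a unitary map of $L^2(\Sigma)$ onto $L^2(T;\C^N)$. For $\xi$ in the dual lattice, it sends the exponential of frequency $\gamma_l+\xi$ to $N^{1/2}e(\ip{\xi}{u})$ times the $l$-th unit vector. These images form an orthogonal basis, so $\Sigma$ is spectral. Clearly $|\Sigma|=N|T|$.

If $0\ne g\in\Gamma\cap\intt2K$, then $\Sigma\cap(\Sigma+g)$ has positive measure. Thus $g\in F_u-F_u$ for a set of $u$ of positive measure, and $\Phi(g)=0$. Now Lemma~\ref{lem:dual} applies.
\end{proof}

\begin{lemma}\label{lem:density}
Let $R\subset\R^d$ be a bounded set of positive measure. If for every $x$ at most $M$ points $\lambda\in\Lambda$ satisfy $x-\lambda\in R$, then $\dens(\Lambda)\le M/|R|$.
\end{lemma}

\begin{proof}
Let $R\subset B(0,T_0)$. The sets $\lambda+R$ with $\lambda\in\Lambda\cap B(x,T)$ lie in $B(x,T+T_0)$ and cover no point more than $M$ times. Compare the volumes and let $T\to\infty$.
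\end{proof}

\section{Forbidden distances and characters of a lattice}\label{sec:FR}

Our combinatorial input is the following case of the two-family theorem of Frankl and R\"odl \cite[Theorem 1.4]{FR}.

\begin{theorem}[Frankl--R\"odl]\label{thm:FR}
There is $c_0>0$ such that the following holds for all large $m$. Let $\mathcal F,\mathcal G$ be families of subsets of an $m$-element set, and let $i_0\in[m/8,3m/8]$ be an integer. If $\#(F\cap G)\ne i_0$ for all $F\in\mathcal F$ and $G\in\mathcal G$, then $\#\mathcal F\cdot\#\mathcal G\le4^me^{-c_0m}$.
\end{theorem}

Let $m=2^q\ge4$. The \emph{weight} of a function $\{0,1\}^q\to\F_2$ is the size of its support. We denote by $G_m$ the additive group of all such functions of even weight, and we call an element of $G_m$ \emph{balanced} if its weight is $m/2$.

\begin{lemma}\label{lem:FR}
There is an absolute constant $c_1>0$ such that the following holds for all large $m=2^q$. If $X,Y\subset G_m$ and no element of $X+Y$ is balanced, then $\#X\cdot\#Y\le e^{-c_1m}(\#G_m)^2$.
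\end{lemma}

\begin{proof}
At the cost of a factor $m^2$ we may assume that all elements of $X$ have the same weight $w$, and all elements of $Y$ the same weight $w'$. If $w$ or $w'$ differs from $m/2$ by more than $m/8$, then $\#X\cdot\#Y\le4^me^{-m/32}$ by Hoeffding's inequality. Otherwise $i_0:=(w+w'-m/2)/2$ is an integer in $[m/8,3m/8]$. The sum $x+y$ is balanced if the supports of $x$ and $y$ have $i_0$ common points, so Theorem~\ref{thm:FR} applies. As $\#G_m=2^{m-1}$, any positive $c_1<\min\{c_0,1/32\}$ will do.
\end{proof}

Let $L\subset\R^n$ be a lattice of full rank, and let $V\subset L$ be a union of cosets of $2L$. Note that then $V=-V$.

\begin{definition}
We call $V$ \emph{$s$-thin} if, whenever $X,Y\subset L$ and $X+Y\subset V$, one of the sets $X,Y$ meets at most $s$ cosets of $2L$.
\end{definition}

The next statement is a linear version of the randomized graph products used by Feige \cite{Fei}. It is essential that $s$ does not depend on $n$.

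\begin{proposition}\label{prop:thin}
For every $\ve>0$ there are $m=2^q\ge4$, an integer $s$ and a number $\theta\in(0,\ve/q]$ with the following property. If $n$ is large, $\theta n\le k\le n$, and $L\subset\R^n$ is a lattice of full rank, then there are surjective homomorphisms $h_1,\dots,h_k:L\to G_m$ such that the set
\begin{equation}\label{eq:V}
V:=\{v\in L:\text{ none of }h_1(v),\dots,h_k(v)\text{ is balanced}\}
\end{equation}
is $s$-thin.
\end{proposition}

\begin{proof}
Put $\theta:=3/(c_1m)$, where $m$ is so large that Lemma~\ref{lem:FR} holds and $\theta q\le\ve$. Choose an integer $u$ with $4^{\#G_m}\le e^{c_1mu/2}$, and put $s:=4^u$. Let the $h_b$ be independent, uniformly distributed linear maps from $L/2L\cong\F_2^n$ to $G_m$. The probability that one of them is not surjective is at most $k\,\#G_m\,2^{-n}$.

Fix linearly independent vectors $x_1,\dots,x_u,y_1,\dots,y_u\in L/2L$. Their images under $h_b$ are independent and uniform in $G_m$. If no $h_b(x_i+y_j)$ is balanced, then there is a pair $X,Y$ as in Lemma~\ref{lem:FR} with all $h_b(x_i)\in X$ and all $h_b(y_j)\in Y$. For a given $b$ this has probability at most
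$$
4^{\#G_m}e^{-c_1mu}\le e^{-c_1mu/2}.
$$
Hence the expected number of linearly independent systems for which all the classes $x_i+y_j$ lie in $V$ is at most
$$
4^{un}e^{-c_1muk/2}\le(4e^{-3/2})^{un},
$$
which tends to $0$. So we can choose surjective maps $h_b$ for which there is no such system.

If $X,Y\subset L$ both meet more than $s$ cosets of $2L$, then each of them spans a subspace of $L/2L$ of dimension greater than $2u$. We can then select a linearly independent system with $u$ vectors from $X$ and $u$ vectors from $Y$. Therefore $X+Y\not\subset V$.
\end{proof}

We attach characters to these homomorphisms. Put $\nu:=kq$, and write vectors of $\R^\nu$ in $k$ blocks of length $q$. For each $l=(l_1,\dots,l_k)\in\{0,1\}^\nu$ choose $\xi_l\in\R^n$ such that
$$
e(\ip{\xi_l}{v})=\prod_{b=1}^k(-1)^{h_b(v)(l_b)},\qquad v\in L .
$$
For $v\in L$ and $j=(j_1,\dots,j_k)\in\Z^\nu$ we have
$$
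\Psi(v,j):=2^{-\nu}\sum_l e\big(\ip{\xi_l}{v}+\ip{l}{j/2}\big)
=\prod_{b=1}^k\frac1m\sum_{l_b\in\{0,1\}^q}(-1)^{h_b(v)(l_b)+\ip{l_b}{j_b}} .
$$
Consequently,
\begin{align}
\Psi(v,j)&=0\quad\text{if, for some $b$, $j_b=0$ and $h_b(v)$ is balanced},\label{eq:zero1}\\
\Psi(0,j)&=0\quad\text{if }j\notin2\Z^\nu.\label{eq:zero2}
\end{align}

\section{Generic lattices and regular points}\label{sec:generic}

The quantities $\Delta$ and $\Delta_{\DD}$ do not depend on the normalization of the Haar measure. \emph{From now on, volume in $\R^n$ is normalized so that $|B(x,r)|=r^n$.} With this convention, and for large $n$, a right cylinder of height at most $4$ over an $(n-1)$-dimensional ball of radius $r\ge1/2$ has volume at most $nr^n$.

A \emph{random lattice} is a lattice $L\subset\R^n$ of covolume $1$, distributed according to the invariant probability measure. We use the mean value formula of Siegel and Rogers \cite{Sie,Rog}: for $1\le p<n$ and every Borel function $F\ge0$,
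\begin{equation}\label{eq:Siegel}
\EE\sum_{\substack{v_1,\dots,v_p\in L\\ \text{linearly independent}}}F(v_1,\dots,v_p)=\int_{(\R^n)^p}F .
\end{equation}

\begin{definition}
Let $0<\rho<1$ and let $t$ be a positive integer. A lattice $L$ is \emph{$(\rho,t)$-generic} if
\begin{itemize}
\item[\rm(i)] $|v|^2\ge0.99$ for all nonzero $v\in L$;
\item[\rm(ii)] for all $x_1,\dots,x_t,y_1,\dots,y_t\in B(0,1)$, any $t^2$ vectors $v_{ij}\in L\cap B(x_i+y_j,\rho)$ are linearly dependent.
\end{itemize}
\end{definition}

This property is preserved when $\rho$ is decreased.

\begin{lemma}\label{lem:generic}
For every $\rho\in(0,1)$ there is $t$ such that a random lattice is $(\rho,t)$-generic with probability tending to $1$ as $n\to\infty$. A $(\rho,t)$-generic lattice has at most $C:=4^{t^2}$ points in any ball of radius $\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:Siegel}, property (i) fails with probability at most $0.99^{n/2}$. Put $\eta:=(1-\rho)/4$ and fix an $\eta$-net of $B(0,1)$ with at most $(3/\eta)^n$ points. If (ii) fails, then it also fails for points $x_i,y_j$ of the net, with $\rho$ replaced by $(1+\rho)/2$. By \eqref{eq:Siegel} with $p=t^2$, the probability of this is at most
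$$
(3/\eta)^{2tn}\Big(\frac{1+\rho}2\Big)^{t^2n},
$$
which tends to $0$ if $t$ is large enough.

For the second assertion we may assume, after a lattice translation, that the ball contains $0$. Apply (ii) with all $x_i$ equal to its center and all $y_j=0$. It shows that the lattice points of the ball span a subspace of dimension less than $t^2$. Their mutual distances exceed $2/3$, so a volume comparison in this subspace bounds their number by $4^{t^2}$.
\end{proof}

\begin{definition}
A point $y\in\R^n$ is \emph{regular} for $L$ if
$$
\ip yv<2|v|^2-\tfrac32|v|\qquad\text{for all nonzero }v\in L .
$$
\end{definition}

\begin{lemma}\label{lem:regular}
A fixed point $y\in B(0,\sqrt2)$ is regular for a random lattice with probability at least $1-(117/128)^{n/2}$.
\end{lemma}

\begin{proof}
If $v$ violates the condition, then
$$
\big|v-\tfrac38y\big|^2\le|v|^2-\tfrac34\big(2|v|^2-\tfrac32|v|\big)+\tfrac9{32}
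=\tfrac{117}{128}-\tfrac12\big(|v|-\tfrac98\big)^2 .
$$
So $v$ lies in a fixed ball of volume $(117/128)^{n/2}$, and we apply \eqref{eq:Siegel}.
\end{proof}

\section{Clusters of separated points}\label{sec:clusters}

We say that a nonzero vector $v$ \emph{separates} $z\in\R^n$ if $\ip zv\ge|v|^2$. This means that $v\in B(z/2,|z|/2)$, and it implies
\begin{equation}\label{eq:sep}
|z-v|^2\le|z|^2-|v|^2 .
\end{equation}
The term is explained by the Voronoi cell
$$
P:=\{x\in\R^n:\ip xv\le|v|^2/2\text{ for all }v\in L\}.
$$
The bodies $P$ and $P+z$ have disjoint interiors, that is, $z\notin\intt2P$, if and only if some $v\in L$ separates $z$.

The following proposition is the key to both theorems. It says that the vectors of a thin set cannot separate all the pairs of a large cluster.

\begin{proposition}\label{prop:key}
Let $0<\rho<1$ and $0<r<\sqrt2\rho$, and let $s,t$ be positive integers. There is $M=M(r,\rho,s,t)$, independent of $n$, with the following property. Let $L\subset\R^n$ be $(\rho,t)$-generic and let $V\subset L$ be $s$-thin. Then among any $M$ regular points of $B(0,r)$ there are two whose difference has length at most $2\rho$ and is not separated by any vector of $V$.
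\end{proposition}

\begin{proof}
Fix $\tau\in(0,1/32]$ with $2r^2+4\tau\le4\rho^2$, and an integer $N_1\ge3sC/\tau$, where $C=4^{t^2}$. Suppose that the regular points $a_1,\dots,a_M\in B(0,r)$ form a counterexample. We will apply Ramsey's theorem twice. The numbers of colors and the required sizes depend only on $r,\rho,s,t$, and this determines $M$.

\medskip
1) \emph{Passing to an almost regular simplex.} Color the pair $\{i,j\}$ by $\lfloor\ip{a_i}{a_j}/\tau\rfloor$. After passing to a large subfamily, of size $M'\ge1+2/\tau$, there is a number $\beta$ such that
\begin{equation}\label{eq:simplex}
\beta\le\ip{a_i}{a_j}\le\beta+\tau\qquad(i\ne j).
\end{equation}
From $0\le|\sum_ia_i|^2\le2M'+M'(M'-1)(\beta+\tau)$ we get $\beta\ge-2\tau$. Thus $|a_i-a_j|^2\le2r^2+4\tau\le4\rho^2$. By our assumption, for all $i<j$ there is a vector $v_{ij}\in V$ which separates $a_i-a_j$. In particular,
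\begin{equation}\label{eq:vij}
v_{ij}\in B(a_i/2-a_j/2,\rho)\qquad\text{and}\qquad|v_{ij}|\le2\rho .
\end{equation}

\medskip
2) \emph{Finding a sumset.} Consider indices $i_1<\dots<i_t<j_1<\dots<j_t$. By \eqref{eq:vij} and genericity, the $t^2$ lattice vectors $v_{i_pj_{p'}}$ are linearly dependent. They therefore satisfy an integer relation whose coefficients are not all even. So there is a nonempty set $E\subset\{1,\dots,t\}^2$ such that
\begin{equation}\label{eq:relation}
\sum_{(p,p')\in E}v_{i_pj_{p'}}\in2L .
\end{equation}
Color each set of $2t$ indices by such an $E$. By Ramsey's theorem there are $2t-2+2N_1$ indices on which the color is constant.

Fix $(p_0,p_0')\in E$. Divide these indices, in increasing order, into $2t$ consecutive groups. The groups number $p_0$ and $t+p_0'$, called $I$ and $J$, have $N_1$ elements each, and the others are singletons. Apply \eqref{eq:relation} to the singletons together with $i\in I$ and $j\in J$. One term of the sum is $v_{ij}$, and every other term depends on at most one of $i$ and $j$. Hence there are $x_i,y_j\in L$ with
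$$
v_{ij}\equiv x_i+y_j\pmod{2L}\qquad(i\in I,\ j\in J).
$$
All the sums $x_i+y_j$ belong to $V$. As $V$ is $s$-thin, either the $x_i$ or the $y_j$ lie in at most $s$ cosets of $2L$.

\medskip
3) \emph{Finding one vector which separates many differences.} A coset $v_0+2L$ contains at most $C$ vectors of length at most $2\rho$, because these correspond to the points of $L$ in $B(-v_0/2,\rho)$.

Suppose that the $x_i$ lie in at most $s$ cosets. Fix $j\in J$ and put $a:=a_j$. The vectors $v_{ij}$, $i\in I$, take at most $sC$ values, so one value $w$ is taken at least $3/\tau$ times. In the other case fix $i\in I$, put $a:=a_i$, and argue in the same way with the vectors $-v_{ij}$, $j\in J$. In both cases we get a nonzero $w\in L$ and $N_2\ge3/\tau$ points $a'\ne a$ of our subfamily with $\ip{a'-a}{w}\ge|w|^2$. Their mean $\bar a$ satisfies
\begin{equation}\label{eq:star}
\ip{\bar a-a}{w}\ge|w|^2 .
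\end{equation}

\medskip
4) \emph{Contradiction with regularity.} By \eqref{eq:simplex} we have $\ip{\bar a}{a}\ge\beta$ and
$$
|\bar a|^2\le\frac2{N_2}+\Big(1-\frac1{N_2}\Big)(\beta+\tau)\le\beta+2\tau .
$$
Hence $|\bar a-a/2|^2\le2\tau+|a|^2/4\le9/16$. Writing $\bar a-a=(\bar a-a/2)-a/2$ in \eqref{eq:star}, we obtain
$$
\ip{a}{-w}\ge2|w|^2-\tfrac32|w| .
$$
This is impossible, since $a$ is regular.
\end{proof}

\section{Deleting facets of a Voronoi cell}\label{sec:B}

We are ready to prove the second theorem. The final counting is that of Blichfeldt's bound for balls \cite{Bli}, with Proposition~\ref{prop:key} in place of a lower bound on the distances between the centers.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $r\in(1,\sqrt2)$, $\rho\in(r/\sqrt2,1)$ and $\ve\in(0,1/2)$, and let $n=d$ be large. By Lemmas~\ref{lem:generic} and~\ref{lem:regular}, Fubini's theorem and Markov's inequality, there is a $(\rho,t)$-generic lattice $L$ of covolume $1$ for which the set $R$ of regular points in $B(0,r)$ has volume at least $r^n/2$. Apply Proposition~\ref{prop:thin} with $k=\lceil\theta n\rceil$, so that $\nu=kq\le2\ve n$. With $V$ from \eqref{eq:V}, define
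$$
K:=\{x\in\R^n:\ip xv\le|v|^2/2\text{ for all }v\in V\}.
$$
Since $2L\subset V\subset L$, we have $P\subset K\subset2P$. Thus only finitely many of the inequalities matter, and $K$ is a $0$-symmetric convex polytope. A point lies in $\intt2K$ if and only if no vector of $V$ separates it.

Every nonzero vector separates itself, so a nonzero $v\in L\cap\intt2K$ is not in $V$. For such $v$ we have $\Psi(v,0)=0$ by \eqref{eq:zero1}. Lemma~\ref{lem:dual}, applied to $\Gamma=L$ and the $2^\nu$ frequencies $\xi_l$, now gives
$$
1=|P|\le|K|\le\DD(\intt2K)\le2^\nu .
$$
In particular, $\Delta_{\DD}(K)\ge2^{-2\ve n}$.

Let $\Lambda$ satisfy \eqref{eq:packing}. Then every nonzero element of $\Lambda-\Lambda$ is separated by a vector of $V$. By Proposition~\ref{prop:key}, for every $x$ fewer than $M$ of the points $x-\lambda$ lie in $R$. Lemma~\ref{lem:density} yields
$$
\Delta(K)\le|K|\,\frac{M}{|R|}\le2M\,2^{2\ve n}r^{-n}.
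$$
The constant $M$ does not depend on $n$. It remains to let $r\to\sqrt2$ and $\ve\to0$ sufficiently slowly as $n\to\infty$.
\end{proof}

\section{Raising facets of a Voronoi cell}\label{sec:raise}

For Theorem~\ref{thm:A} we can afford only an exponentially small loss of volume. We will therefore erect low pyramids over some facets, instead of deleting them, and we will use only lattice vectors slightly longer than $\sqrt2$. Their facets are negligible for the volume of $P$, but they are the ones which separate most of the pairs in a large cluster of radius slightly greater than $1$.

Put $r:=\sqrt{1.0001}$. Since $2r^2(1-r^2/2)=1-(r^2-1)^2<1$, we can fix absolute constants $\sigma>1$, $\kappa\in(0,0.05]$ and $\delta\in(0,\kappa^2/4]$ such that
\begin{equation}\label{eq:param}
\omega:=(2r^2+\delta)\Big(\sigma^2-\tfrac14(1-5\kappa)^2(2r^2-\delta)\Big)<1 .
\end{equation}
Further, let
$$
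r_1:=\Big(r^2-\frac{\delta^2}{4r^2}\Big)^{1/2}\in(1,r),\qquad
c_2:=\frac12\log\frac r{r_1},\qquad
H:=r^ne^{-c_2n}\ge1 .
$$
For $v\ne0$ we write $\ell_v(x):=2\ip xv/|v|^2$. Thus $\ell_v(x)\le1$ if and only if $|x|\le|x-v|$, and $P$ is defined by the inequalities $\ell_v\le1$, $v\in L\setminus\{0\}$. We also put
$$
\NN(y):=\{v\in L\setminus\{0\}:\ell_v(y)\ge1\}=(L\setminus\{0\})\cap B(y,|y|).
$$

\begin{definition}
A vector $v\in L$ is \emph{standard} if
\begin{equation}\label{eq:standard}
\big||v|^2-2r^2\big|\le\delta\qquad\text{and}\qquad\ip vw\le0.9|w|^2\quad\text{for all }w\in L\setminus\{v\}.
\end{equation}
A point $y\in B(0,r)$ is \emph{typical} if it is regular and
\begin{itemize}
\item[\rm(T1)] every $v\in\NN(y)$ satisfies $|v|\ge1.4$ and $|y-v|^2\ge0.995$;
\item[\rm(T2)] at most $H$ vectors of $\NN(y)$ are not standard.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:good}
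There are absolute constants $t$ and $c_3>0$ such that for all large $n$ there is a $(0.9,t)$-generic lattice $L\subset\R^n$ of covolume $1$ with the following properties.
\begin{itemize}
\item[\rm(a)] The set $R$ of typical points has volume at least $r^n/2$.
\item[\rm(b)] The set $W:=\{x\in P:\ell_v(x)>1-5\kappa\text{ for some standard }v\}$ has volume at most $e^{-c_3n}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generic}, it suffices to show that a random lattice has each of the two properties with probability tending to $1$.

(a) By Fubini's theorem and Markov's inequality, it is enough to prove that a fixed nonzero $y\in B(0,r)$ is typical with probability $1-o(1)$, uniformly in $y$. Regularity is covered by Lemma~\ref{lem:regular}.

If $v\in B(y,|y|)$, then the component of $v$ in the direction of $y$ lies between $|v|^2/(2r)$ and $2r$. So the squared distance of $v$ from the line $\R y$ is at most
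\begin{equation}\label{eq:cyl}
|v|^2-\frac{|v|^4}{4r^2}=r^2-\frac{(|v|^2-2r^2)^2}{4r^2}.
\end{equation}
For $|v|<1.4$ this is less than $0.9998$. By \eqref{eq:Siegel} and the volume estimate for cylinders, (T1) fails with probability at most $n\,0.9998^{n/2}+0.995^{n/2}$.

In the same way, \eqref{eq:cyl} shows that the expected number of $v\in\NN(y)$ which violate the first condition in \eqref{eq:standard} is at most $nr_1^n$. Suppose next that $v\in\NN(y)$ satisfies the first condition, so that $|v|^2\le2.001$, but $\ip vw>0.9|w|^2$ for some $w\in L\setminus\{v\}$. Then $|w|<|v|/0.9$ and
$$
|w-v/2|^2<0.1|w|^2+|v|^2/4<0.81 .
$$
If $L$ is generic, then $v$ is primitive. An integer multiple $w=jv$ satisfies $\ip vw>0.9|w|^2$ only for $j=1$, so $v$ and $w$ are linearly independent. By \eqref{eq:Siegel} with $p=2$, the expected number of linearly independent pairs with $v\in B(y,r)$ and $w\in B(v/2,0.9)$ is $(0.9r)^n\le r_1^n$. Hence the probability that $L$ is generic and (T2) fails is at most $(n+1)r_1^n/H=(n+1)e^{-c_2n}$.

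(b) The part of $B(0,\sigma)$ beyond a hyperplane at distance $h\le\sigma$ from the origin lies in a ball of radius $(\sigma^2-h^2)^{1/2}$. Summing over the lattice vectors which satisfy the first condition in \eqref{eq:standard}, we get from \eqref{eq:Siegel} and \eqref{eq:param} that
$$
\EE\,|W\cap B(0,\sigma)|\le\omega^{n/2}.
$$
The function $Z(x):=\#(L\cap B(x,\sigma))$ vanishes on $P\setminus B(0,\sigma)$. Moreover, $\int_PZ=\sigma^n$ and
$$
\EE\int_PZ^2=\EE\sum_{v\in L}|B(0,\sigma)\cap B(v,\sigma)|=\sigma^n+\sigma^{2n}.
$$
Therefore $\sigma^{2n}\,\EE\,|P\setminus B(0,\sigma)|\le\EE\int_P(Z-\sigma^n)^2=\sigma^n$. Altogether $\EE|W|\le\omega^{n/2}+\sigma^{-n}$, and Markov's inequality finishes the proof.
\end{proof}

From now on, $L$, $R$ and $W$ are as in Lemma~\ref{lem:good}, and $C=4^{t^2}$. We first bound the number of centers which a single facet can separate from a given one.

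\begin{lemma}\label{lem:cap}
Let $A\subset B(x,r)$ be a set such that the difference of any two distinct points of $A$ is separated by a vector of $L$. Let $x-a$ be typical and let $v\in\NN(x-a)$. Then $v$ separates $a'-a$ for at most $C_1:=\max\{210,2C+1\}$ points $a'\in A$.
\end{lemma}

\begin{proof}
Let $A'$ be the set of these points $a'$, and put $y:=x-a$. By (T1), every $a'\in A'$ satisfies
$$
\ip{a'-x}{v}\ge|v|^2-\ip yv=\frac{|v|^2+|y-v|^2-|y|^2}2\ge\frac{|v|^2-0.01}2\ge0.696\,|v| .
$$
Since $r^2-0.696^2<0.52$, it follows that $A'\subset B(x',\sqrt{0.52})$, where $x':=x+0.696\,v/|v|$.

By \eqref{eq:sep}, all squared distances between distinct points of $A'$ are at least $0.99$. In particular, $N:=\#A'$ is finite. Suppose that $N\ge210$. The mean of the squared distances between distinct points of $A'$ is at most $2\cdot0.52\,N/(N-1)\le1.045$. So there is $a_0\in A'$ such that $|a'-a_0|^2\le1.1$ for at least $(N-1)/2$ other points $a'\in A'$.

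For each of these points choose $w(a')\in L$ which separates $a'-a_0$. By \eqref{eq:sep} we have $|a'-a_0-w(a')|^2\le0.11$. As $4\cdot0.11<0.99$, the vectors $w(a')$ are distinct. They satisfy
$$
\Big|w(a')-\frac{x'-a_0}2\Big|\le\frac{|a'-a_0|+|a'-x'|}2\le\frac{\sqrt{1.1}+\sqrt{0.52}}2<0.9 .
$$
Lemma~\ref{lem:generic} now gives $(N-1)/2\le C$.
\end{proof}

Let $V\subset L$ be an $s$-thin set, and let $S$ be the set of standard vectors which do not belong to $V$. The set $S$ is finite and $0$-symmetric. We raise the corresponding facets of $P$ by putting
$$
P_+:=\conv\Big(P\cup\frac{1+\kappa}2S\Big).
$$

\begin{proposition}\label{prop:cluster}
There is a constant $C_2$, depending only on $s$, with the following property. If $A\subset\R^n$ satisfies $(A-A)\cap\intt2P_+\subset\{0\}$, and $x-A\subset R$ for some $x$, then $\#A\le C_2H$.
\end{proposition}

\begin{proof}
We have $B(0,0.99)\subset2P$, and $(1+\kappa)v\in2P_+$ for $v\in S$. By convexity,
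\begin{equation}\label{eq:ball}
B(v,0.9\kappa)\subset\intt2P_+\qquad(v\in S).
\end{equation}

Since $P\subset P_+$, for each pair $\{a,a'\}$ of distinct points of $A$ we can choose $v\in L$ which separates $a'-a$. In particular, $A$ is finite. We have
$$
\ell_v(x-a)+\ell_{-v}(x-a')=\ell_v(a'-a)\ge2 .
$$
So, after interchanging $a$ and $a'$ and changing the sign of $v$ if necessary, we may assume that $v\in\NN(x-a)$. Join $a$ and $a'$ by an edge if the chosen vector is not standard. By (T2) and Lemma~\ref{lem:cap}, this graph has at most $C_1H\,\#A$ edges. By Tur\'an's theorem it has an independent set $A_0$ with $\#A_0\ge\#A/(2C_1H+1)$.

Define $\rho<0.9$ by $4\rho^2=2r^2+\delta$. Let $z$ be a difference of two distinct points of $A_0$ with $|z|\le2\rho$. It is separated by a standard vector $v$, and \eqref{eq:sep} gives
$$
|z-v|^2\le(2r^2+\delta)-(2r^2-\delta)\le\kappa^2/2 .
$$
As $z\notin\intt2P_+$, we conclude from \eqref{eq:ball} that $v\notin S$. Thus $v\in V$. Proposition~\ref{prop:key}, applied to the regular points $x-a$, $a\in A_0$, shows that $\#A_0<M(r,\rho,s,t)$. We may take $C_2:=(2C_1+1)M$.
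\end{proof}

The last lemma of this section shows that the pyramids do not interfere with each other, even modulo $L$. For $v\in S$ consider the polytope
$$
Z_v:=\{x\in P:x+v\in P_+\}.
$$

\begin{lemma}\label{lem:zones}
On $P_+$ we have $\ell_v\le1+\kappa$ for $v\in S$, and $\ell_v\le1$ for all other nonzero $v\in L$. Up to null sets, the sets $Z_v$ are pairwise disjoint and
$$
P_+=P\cup\bigcup_{v\in S}(Z_v+v).
$$
Moreover, $\ell_{-v}\ge1-\kappa$ on $Z_v$.
\end{lemma}

\begin{proof}
Write a point of $P_+$ as a convex combination $x'=\mu_0p+\sum_{w\in S}\mu_w(1+\kappa)w/2$ with $p\in P$, and put $\mu_v:=0$ for nonzero $v\notin S$. By \eqref{eq:standard}, and since $0.9(1+\kappa)\le1-\kappa$, every nonzero $v\in L$ satisfies
$$
\ell_v(x')\le1+\kappa\Big(\mu_v-\sum_{w\in S\setminus\{v\}}\mu_w\Big).
$$
This proves the first assertion. It also shows that $\ell_v(x')>1$ holds for at most one $v$, and only for $v\in S$.

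Now let $x\in\intt P$ and $x+v\in P_+$, where $v\in L$ is nonzero. Then $\ell_v(x+v)=2-\ell_{-v}(x)>1$, so $v\in S$. Since the translates of $\intt P$ by $L$ cover almost all of $\R^n$, the formula for $P_+$ follows. Furthermore, $\ell_w(x+v)\le1$ for all nonzero $w\ne v$. This means that $|x+v|\le|x-(w-v)|$ for all $w\in L\setminus\{v\}$, so $-v$ is a nearest point of $L\setminus\{0\}$ to $x$. Such a point is unique for almost every $x$, which proves the disjointness. Finally, $\ell_{-v}(x)=2-\ell_v(x+v)\ge1-\kappa$ for $x\in Z_v$.
\end{proof}

\section{Almost spectral convex bodies and the Delsarte extremal problem}\label{sec:A}

In this section we prove Theorem~\ref{thm:A}. We multiply the Voronoi cell by a cube of small relative dimension. The facets indexed by $S$ are raised over the middle of the cube and lowered near its boundary. The spectral set is then assembled with the help of Hadamard matrices, a device which goes back to Tao's counterexample to Fuglede's conjecture \cite{Tao}.

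\begin{proof}[Proof of Theorem~\ref{thm:A}]
1) \emph{The body.} Fix $\ve\in(0,1/4)$ with $2\ve(\log4+c_2)\le c_2/2$, and take $m=2^q$, $s$ and $\theta$ from Proposition~\ref{prop:thin}. For large $d$ put
$$
k:=\lceil\theta d\rceil,\qquad\nu:=kq\le2\ve d,\qquad n:=d-\nu\ge d/2 .
$$
Then $\theta n\le k\le n$. Let $L\subset\R^n$ be the lattice of Lemma~\ref{lem:good}, let $h_1,\dots,h_k$ and $V$ be given by Proposition~\ref{prop:thin}, and let $S$, $P_+$ and $Z_v$ be as in Section~\ref{sec:raise}. On $\R^d=\R^n\times\R^\nu$ we use the product of our normalized volume and the ordinary Lebesgue measure. Define $Q:=[-1/2,1/2]^\nu$ and
\begin{gather*}
P_-:=\{x\in P:\ell_v(x)\le1-5\kappa\text{ for all }v\in S\},\\
K:=\conv\Big((P_-\times Q)\cup\big(P_+\times\tfrac14Q\big)\Big).
\end{gather*}
This is a $0$-symmetric convex polytope. Since $P\setminus P_-\subset W$,
\begin{equation}\label{eq:volK}
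|K|\ge|P_-|\ge1-e^{-c_3n}.
\end{equation}

Let $(x,y)\in K$ with $y\notin\frac12Q$. Write this point as a convex combination of a point of $P_+\times\frac14Q$, with weight $\mu$, and a point of $P_-\times Q$. Then $\frac14<\frac\mu8+\frac{1-\mu}2$, so $\mu<\frac23$. By Lemma~\ref{lem:zones},
$$
\ell_v(x)\le\mu(1+\kappa)+(1-\mu)(1-5\kappa)<1-\kappa\qquad(v\in S),
$$
while $\ell_v(x)\le1$ for the other nonzero $v\in L$. By the last assertion of the same lemma, $x$ belongs to $P_0:=P\setminus\bigcup_{v\in S}Z_v$. We have shown that
\begin{equation}\label{eq:Kin}
K\subset(P_0\times Q)\cup\big(P_+\times\tfrac12Q\big).
\end{equation}

\medskip
2) \emph{The spectral set.} For each $v\in S$ choose an index $b=b(v)$ such that $h_b(v)$ is balanced. After a permutation of $\{0,1\}^q$, the function $h_b(v)$ becomes a nonzero linear functional on $\F_2^q$. It therefore lies in a subgroup of $G_m$ of order $m$ whose nonzero elements are all balanced. Since $h_b$ is surjective, we can choose a set $U_v\subset L$ which consists of one preimage of each element of this subgroup, with $0,v\in U_v$. Then
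\begin{equation}\label{eq:Had}
\#U_v=m,\qquad h_{b(v)}(w-w')\text{ is balanced for distinct }w,w'\in U_v .
\end{equation}
Let $Q_b$ be the set of those $y\in Q$ whose $b$-th block lies in $[-1/4,1/4]^q$. We define $\Sigma$ as the closure of
$$
(P_0\times Q)\ \cup\ \bigcup_{v\in S}\big((Z_v+U_v)\times Q_{b(v)}\big).
$$
It is a finite union of polytopes, and taking the closure adds only a null set. We have $\frac12Q\subset Q_b$ and $0,v\in U_v$. Thus Lemma~\ref{lem:zones} and \eqref{eq:Kin} show that $K\setminus\Sigma$ is a null set. As $\Sigma$ is closed and $K$ is a convex body, $K\subset\Sigma$.

We verify the hypotheses of Lemma~\ref{lem:spectral} for
$$
\Gamma:=L\times\tfrac12\Z^\nu,\qquad T:=P\times\tfrac12Q,\qquad\gamma_l:=(\xi_l,l)\quad(l\in\{0,1\}^\nu).
$$
Here $N=2^\nu$, $\covol\Gamma=2^{-\nu}$ and $\Phi(v,j/2)=\Psi(v,j)$. For almost every $y\in\frac12Q$, the set $J_y:=\{j\in\Z^\nu:y+j/2\in Q\}$ is a complete system of residues modulo $2\Z^\nu$. For $j\in J_y$, the point $y+j/2$ lies in $Q_b$ if and only if $j_b=0$, and there are $2^\nu/m$ such $j$. Since the $Z_v$ are disjoint up to null sets, the fiber over almost every $(x,y)\in T$ is
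\begin{align*}
&\{(0,j/2):j\in J_y\}&&\text{if }x\in P_0,\\
&\{(w,j/2):w\in U_v,\ j\in J_y,\ j_{b(v)}=0\}&&\text{if }x\in Z_v .
\end{align*}
In both cases it has $2^\nu$ elements. Take two distinct elements of a fiber. If their first components differ, then $\Phi$ vanishes at their difference by \eqref{eq:Had} and \eqref{eq:zero1}. If their first components agree, it vanishes by \eqref{eq:zero2}.

Hence $\Sigma$ is spectral and $\DD(\intt2K)\le|\Sigma|=1$. In view of \eqref{eq:volK},
\begin{equation}\label{eq:final1}
\Delta_{\DD}(K)\ge\frac{|K|}{|\Sigma|}\ge1-e^{-c_3d/2}.
\end{equation}

\medskip
3) \emph{The packing density.} Let $\Lambda\subset\R^d$ satisfy \eqref{eq:packing}, and put $R':=R\times\intt\frac14Q$, so that $|R'|\ge4^{-\nu}r^n/2$. Fix $(x,y)\in\R^d$ and consider the points $\lambda\in\Lambda$ with $(x,y)-\lambda\in R'$. The second components of any two of them differ by an element of $\intt\frac12Q$. On the other hand,
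$$
\intt2P_+\times\intt\tfrac12Q\subset\intt2K .
$$
So the first components of two distinct such points differ by a vector outside $\intt2P_+$. In particular they are distinct, and they form a set $A$ to which Proposition~\ref{prop:cluster} applies. The number of these points is therefore at most $C_2r^ne^{-c_2n}$. By Lemma~\ref{lem:density}, the inequality $|K|\le1$ and the choice of $\ve$,
\begin{equation}\label{eq:final2}
\Delta(K)\le2C_2\,4^\nu e^{-c_2n}\le2C_2\,e^{-c_2d/2}.
\end{equation}
The constant $C_2$ does not depend on $d$. Thus \eqref{eq:final1} and \eqref{eq:final2} prove the theorem with $c:=\frac13\min\{c_2,c_3\}$.
\end{proof}

\begin{remark}
The body $K$ of Theorem~\ref{thm:A} differs from the lattice tile $P\times Q$ by a set of exponentially small volume. The theorem therefore does not exclude a stability result in which closeness to a tile is measured by the symmetric difference. What it excludes is a conclusion about the packing density.
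\end{remark}

\begin{remark}
The constant $c$ produced by the proof is very small, and we have not tried to optimize it. The exponent $1/2$ in Theorem~\ref{thm:B} comes from the restriction $r<\sqrt2$ in Proposition~\ref{prop:key}. We do not know where between $1/2$ and $1$ the true exponent in Corollary~\ref{cor:gap} lies. Our argument gives no new information on packings of Euclidean balls.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR} E. E. Berdysheva and Sz. Gy. R\'ev\'esz, Delsarte's extremal problem and packing on locally compact Abelian groups, arXiv:1904.03614.

\bibitem{Bli} H. F. Blichfeldt, The minimum value of quadratic forms, and the closest packing of spheres, \emph{Math. Ann.} \textbf{101} (1929), 605--608.

\bibitem{CE} H. Cohn and N. Elkies, New upper bounds on sphere packings I, \emph{Ann. of Math.} \textbf{157} (2003), 689--714.

\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko and M. Viazovska, The sphere packing problem in dimension 24, \emph{Ann. of Math.} \textbf{185} (2017), 1017--1033.

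\bibitem{Del} P. Delsarte, Bounds for unrestricted codes, by linear programming, \emph{Philips Res. Rep.} \textbf{27} (1972), 272--289.

\bibitem{DGOV} M. Dostert, C. Guzm\'an, F. M. de Oliveira Filho and F. Vallentin, New upper bounds for the density of translative packings of three-dimensional convex bodies with tetrahedral symmetry, \emph{Discrete Comput. Geom.} \textbf{58} (2017), 449--481.

\bibitem{Fei} U. Feige, Randomized graph products, chromatic numbers, and the Lov\'asz $\vartheta$-function, \emph{Combinatorica} \textbf{17} (1997), 79--90.

\bibitem{FR} P. Frankl and V. R\"odl, Forbidden intersections, \emph{Trans. Amer. Math. Soc.} \textbf{300} (1987), 259--286.

\bibitem{Gor} D. V. Gorbachev, An extremal problem for entire functions of exponential spherical type, connected with the Levenshtein bound on the sphere packing density in $\R^n$ (in Russian), \emph{Izv. Tul. Gos. Univ. Ser. Mat. Mekh. Inform.} \textbf{6} (2000), 71--78.

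\bibitem{Kol} M. N. Kolountzakis, Multiple lattice tiles and Riesz bases of exponentials, \emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), 741--747.

\bibitem{KLM} M. N. Kolountzakis, N. Lev and M. Matolcsi, The Tur\'an and Delsarte problems and their duals, arXiv:2510.10172.

\bibitem{LM} N. Lev and M. Matolcsi, The Fuglede conjecture for convex domains is true in all dimensions, \emph{Acta Math.} \textbf{228} (2022), 385--420.

\bibitem{Li} R. Li, Dual linear programming bounds for sphere packing via discrete reductions, arXiv:2206.09876.

\bibitem{OAI} OpenAI, A sharp Fourier certificate for planar circle packing, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Red} \emph{Redundancy in exponential sampling on nonspectral sets}, preprint, arXiv:2612.28816, Section 1.4.

\bibitem{Rog} C. A. Rogers, Mean values over the space of lattices, \emph{Acta Math.} \textbf{94} (1955), 249--287.

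\bibitem{Sie} C. L. Siegel, A mean value theorem in geometry of numbers, \emph{Ann. of Math.} \textbf{46} (1945), 340--347.

\bibitem{Tao} T. Tao, Fuglede's conjecture is false in 5 and higher dimensions, \emph{Math. Res. Lett.} \textbf{11} (2004), 251--258.

\bibitem{Via} M. Viazovska, The sphere packing problem in dimension 8, \emph{Ann. of Math.} \textbf{185} (2017), 991--1015.

\bibitem{Zub} N. Zubrilina, Beyond Cohn--Elkies, arXiv:2612.31342.

\end{thebibliography}

\end{document}
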